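\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\charge}{\operatorname{charge}}
\newcommand{\kat}{\operatorname{kat}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fold}{\operatorname{fold}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newenvironment{pf}{\noindent{\bf Proof.}\quad}{\hfill$\square$\par\medskip}

\begin{document}

\title[Level-restricted generalized Kostka polynomials]
{A tableau formula for level-restricted generalized Kostka polynomials}
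\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kac--Walton algorithm for the fusion rules of $\slh_n$ has a
$t$-deformation, which turns a generalized Kostka polynomial into an
alternating sum over the affine symmetric group. These sums were known to
have nonnegative coefficients for sequences of rectangles. We prove the same
for every dominant sequence of partitions whose parts do not exceed the level,
and more generally for Catalan functions. In fact, we show that they are the
charge generating functions of the katabolizable tableaux that fit on a
cylinder. We also apply the algorithm to the graded $k$-Schur functions, and
deduce a charge formula for a family of coefficients in the $k$-Schur
expansion of a Catalan function.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(S^1,\dots,S^r)$ be a sequence of partitions. The Schur expansion of
the product $s_{S^1}\cdots s_{S^r}$ gives the multiplicities in a tensor
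product of $GL_n$-modules, and these multiplicities can be modified in two
ways. The first is to grade them. Shimozono and Weyman \cite{SW} studied a
$t$-analog of the product,
\begin{equation}
H_S=\sum_\lambda K_{\lambda;S}(t)\,s_\lambda\,,
\end{equation}
whose coefficients are called generalized Kostka polynomials. The sequence $S$
is {\it dominant} when the concatenation $\mu$ of its members is a partition.
In this case, Blasiak, Morse and Pun \cite{BMP} proved that
$K_{\lambda;S}(t)$ counts the katabolizable tableaux of shape $\lambda$ and
content $\mu$ by charge. Their theorem covers the larger family of Catalan
functions $H(\Psi;\mu)$ of \cite{Ch,Pa}.

The second modification is to restrict the level. The fusion coefficients of
$\slh_n$ at level $\ell$ are obtained from tensor product multiplicities by the
Kac--Walton formula \cite{GW,Kac,Wa}, an alternating sum over the affine
symmetric group $\widehat W$. Foda, Leclerc, Okado and Thibon \cite{FLOT}
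inserted powers of $t$ in this formula so that it can be applied to a graded
product. For $H_S$, the outcome is the {\it level-restricted generalized
Kostka polynomial}
\begin{equation}\label{eqintro}
\bar K_{\lambda;S}(t)=\sum_{w\in\widehat W}\sgn(w)\,
t^{D(\lambda)-D(w\circ\lambda)}\,K_{w\circ\lambda;S}(t)\,,
\end{equation}
where $D$ is an explicit quadratic function, and only those $w$ for which
$w\circ\lambda$ is a partition contribute. The value at $t=1$ is a fusion
coefficient. The problem we consider is whether the cancellation in
\eqref{eqintro} takes place in each degree separately, and if so, which
tableaux are left.

We solve this problem for all dominant sequences with $\mu_1\le\ell$. View a
tableau as a chain of partitions
$\lambda^{(0)}\subseteq\lambda^{(1)}\subseteq\cdots$, and call it
{\it restricted} if it has at most $n$ rows and
$\lambda^{(i)}_1\le\lambda^{(i-1)}_n+\ell$ for all $i\geq 1$. This says that
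the tableau stays semistandard when it is wrapped on a cylinder. We prove that
\begin{equation}\label{eqmainintro}
\bar K_{\lambda;S}(t)=\sum_T t^{\charge(T)}\,,
\end{equation}
where $T$ runs over the katabolizable tableaux of shape $\lambda$ and content
$\mu$ that are restricted. In particular,
\begin{equation}
\bar K_{\lambda;S}(t)\in\mathbb N[t]\qquad\text{and}\qquad
K_{\lambda;S}(t)-\bar K_{\lambda;S}(t)\in\mathbb N[t]\,.
\end{equation}
The full statement, Theorem~\ref{main}, allows any Catalan function of
partition weight $\mu$, and skew shapes $\lambda/\kappa$ with
$\kappa_1-\kappa_n+\mu_1\le\ell$. An example shows that this inequality cannot
be dropped.

The graded $k$-Schur functions are Catalan functions, and for $k=n+\ell-1$
their level restrictions are as simple as possible. Each one is either zero or
a power of $t$ times a single basis element (Theorem~\ref{kschur}). Therefore,
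\eqref{eqmainintro} also computes some of the coefficients in the $k$-Schur
expansion of a Catalan function (Corollary~\ref{kcoef}).

The closest earlier results concern rectangles. When every $S^i$ is a
rectangle, $K_{\lambda;S}(t)$ counts highest weight elements in a tensor
product of Kirillov--Reshetikhin crystals by energy \cite{SWa,Sh}, and
Schilling and Shimozono \cite{SS} proved that \eqref{eqintro} counts the
level-restricted ones. The case of single rows is studied in \cite{HKKOTY}.
To our knowledge, positivity was not known beyond rectangles, where there is no
finite affine crystal to attach to a factor $S^i$. The case $t=1$ of
Theorem~\ref{kschur} is, up to conventions, due to Lapointe and Morse
\cite{LM2}.

Our method owes much to \cite{BMP}. There, a Catalan function whose weight has
$m$ parts is realized on a union of Demazure crystals for $\slh_m$. The
operator formula \eqref{eqbmp}, the crystals of Section~\ref{seccrystal} and
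their description by katabolism all come from that article. What we add is the
passage to an arbitrary rank $n$, which in \eqref{eqintro} is usually much
smaller than $m$, and the analysis of the alternating sum. We point out two
limits of our results. The positivity conjecture stated in \cite{FLOT} is about
a different graded product, defined by ribbon tableaux, and is not addressed
here. Also, at $t=1$ we obtain a tableau rule only for the fusion coefficients
that come from dominant sequences. See \cite{MS} for other families, and
\cite{BKPT} for a general rule in terms of puzzles.

Section~\ref{secdef} fixes the notation, and Section~\ref{secred} introduces
the $t$-deformed Kac--Walton map. Catalan functions in $n$ variables are
treated in Section~\ref{secn}, and their crystals in Section~\ref{seccrystal}.
The tableau formula is proved in Section~\ref{sectab} and is applied to
$k$-Schur functions in Section~\ref{seck}. We end with two small tables.

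\section{Definitions}\label{secdef}

We fix integers $n\ge2$ and $\ell\ge1$, and set $L=n+\ell$.

\subsection{Partitions and tableaux}
A vector $\lambda\in\mathbb Z^n$ is {\it restricted} if
\begin{equation}
\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_n\ge\lambda_1-\ell\,.
\end{equation}
A partition with at most $n$ parts is regarded as an element of $\mathbb Z^n$.

A {\it tabloid} is a sequence $U=(U_1,U_2,\dots)$ of weakly increasing words
in the positive integers, almost all empty, called its rows. Its shape is
$\sh(U)=(|U_1|,|U_2|,\dots)$ and its reading word is $\cdots U_2U_1$. A
semistandard tableau of shape $\lambda/\kappa$ is determined by $\kappa$ and
the tabloid of its rows. When no shape is mentioned, a {\it tableau} is a
semistandard tableau of partition shape, and we identify it with this tabloid.
The unique tableau whose reading word is Knuth equivalent to a word $w$ is
denoted $P(w)$. For a tabloid or a skew tableau $U$, $P(U)$ means $P$ of its
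reading word.

Let $T$ be a semistandard tableau of shape $\lambda/\kappa$ in the letters
$1,\dots,m$, and let $\lambda^{(i)}/\kappa$ be the shape filled by the letters
at most $i$. We say that $T$ is {\it restricted} if $\lambda$ has at most $n$
parts and
\begin{equation}\label{eqcyl}
\lambda^{(i)}_1\le\lambda^{(i-1)}_n+\ell\,,\qquad i=1,\dots,m\,.
\end{equation}

The charge of Lascoux and Sch\"utzenberger \cite{LS} is defined on words in
consecutive letters whose multiplicities weakly decrease. We use only the
following standard rules (see also \cite{SW}). Charge is constant on Knuth
classes and is zero on the empty word. If $i$ is the smallest letter of the
word, then
\begin{equation}\label{eqcharge}
\begin{aligned}
\charge(wa)&=\charge(aw)+1&&\text{for a letter $a>i$}\,,\\
\charge(w\,i^s)&=\charge(w)&&\text{if $i$ does not occur in $w$}\,.
\end{aligned}
\end{equation}
The charge of a tabloid or skew tableau is that of its reading word.

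\subsection{Symmetric functions}
For $\gamma\in\mathbb Z^m$, let
$s_\gamma=\det(h_{\gamma_i+j-i})_{1\le i,j\le m}$. The raising operator
$R_{ij}$ acts on subscripts, adding $1$ to $\gamma_i$ and subtracting $1$ from
$\gamma_j$. A {\it root ideal} of length $m$ is a set of the form
\begin{equation}
\Psi=\{(i,j)\,:\,1\le i\le m,\ i+d_i\le j\le m\}\,,
\end{equation}
where the integers $d_1,\dots,d_m$ satisfy
\begin{equation}\label{eqd}
1\le d_i\le m-i+1\qquad\text{and}\qquad d_{i+1}\ge d_i-1\,.
\end{equation}
The {\it Catalan function} attached to $\Psi$ and $\gamma$ is
\begin{equation}
H(\Psi;\gamma)=\prod_{(i,j)\in\Psi}(1-tR_{ij})^{-1}\,s_\gamma\,.
\end{equation}
Throughout, $\mu$ is a partition with exactly $m\geq 1$ nonzero parts, and
$\Psi$ is a root ideal of length $m$. If $S$ is a dominant sequence with
concatenation $\mu$, then $H_S=H(\Psi;\mu)$, where $\Psi$ consists of the pairs
$i<j$ for which $\mu_i$ and $\mu_j$ come from different members of $S$.

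On Laurent polynomials in $x_1,\dots,x_N$ we use the operators
\begin{equation}
\pi_jg=\frac{x_j\,g-x_{j+1}\,g|_{x_j\leftrightarrow x_{j+1}}}{x_j-x_{j+1}}\,,
\qquad \Phi g=g(x_2,\dots,x_N,tx_1)\,.
\end{equation}
The $\pi_j$ are idempotent and satisfy the braid relations. We write
$\pi_{[a,b]}$ for their product along a reduced word of the longest permutation
of $\{a,\dots,b\}$, so that
\begin{equation}\label{eqlong}
\pi_{[a,b]}=\pi_{[a,b-1]}\,\pi_{b-1}\cdots\pi_a\,.
\end{equation}
This operator produces functions symmetric in $x_a,\dots,x_b$, and commutes
with multiplication by such functions. Moreover,
\begin{equation}\label{eqweyl}
\pi_{[1,N]}\,x^\nu=\det\bigl(x_i^{\nu_j+N-j}\bigr)\big/\det\bigl(x_i^{N-j}\bigr)\,,
\end{equation}
which is $s_\nu(x_1,\dots,x_N)$ when $\nu$ is a partition.

\section{The reduction map}\label{secred}

For $\nu\in\mathbb Z^n$ and $1\le j<n$, put
\begin{equation}
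r_j(\nu)=\nu_j-\nu_{j+1}\,,\quad z_j=\frac{x_{j+1}}{x_j}\,,\qquad
r_0(\nu)=\nu_n-\nu_1+\ell\,,\quad z_0=\frac{t\,x_1}{x_n}\,.
\end{equation}
The index $j$ is read modulo $n$. Thus $\nu$ is restricted exactly when all the
$r_j(\nu)$ are nonnegative. The generators $\sigma_0,\dots,\sigma_{n-1}$ of
$\widehat W$ act by
\begin{equation}
\begin{split}
\sigma_j\circ\nu&=(\nu_1,\dots,\nu_{j+1}-1,\nu_j+1,\dots,\nu_n)\,,
\qquad 1\le j<n\,,\\
\sigma_0\circ\nu&=(\nu_n+\ell+1,\nu_2,\dots,\nu_{n-1},\nu_1-\ell-1)\,.
\end{split}
\end{equation}
Either $\nu$ is fixed by a reflection of $\widehat W$, or there is a unique $w$
such that $w\circ\nu$ is restricted. Let
\begin{equation}
D(\nu)=\frac1{2L}\sum_{i=1}^n(\nu_i+n-i)^2\,.
\end{equation}
A direct computation gives
\begin{equation}\label{eqD}
D(\sigma_j\circ\nu)=D(\nu)\quad(j\ne0)\,,\qquad
D(\sigma_0\circ\nu)=D(\nu)+r_0(\nu)+1\,.
\end{equation}

\begin{definition}
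Introduce a symbol $\bar s_\lambda$ for each restricted $\lambda$. The
reduction map $\rho$ is the $\mathbb Z[t^{\pm1}]$-linear map, from Laurent
polynomials in $x_1,\dots,x_n$ to the free module on these symbols, given by
\begin{equation}
\rho(x^\nu)=
\begin{cases}
\sgn(w)\,t^{D(\lambda)-D(\nu)}\,\bar s_\lambda&
\text{if $\lambda=w\circ\nu$ is restricted}\,,\\
0&\text{if $\nu$ is fixed by a reflection}\,.
\end{cases}
\end{equation}
For a symmetric function $f$, we set
$\rho(f)=\rho\bigl(f(x_1,\dots,x_n)\bigr)$.
\end{definition}

All the cancellation in this article comes from the next property.

\begin{property}\label{string}
Let $0\le j<n$ and suppose that $r=r_j(\nu)\ge0$. Then
\begin{equation}
\rho\bigl(x^\nu(z_j+z_j^2+\cdots+z_j^r)\bigr)=0\,.
\end{equation}
\end{property}
\begin{pf}
By \eqref{eqD}, we have
$\rho\bigl(x^\gamma z_j^{r_j(\gamma)+1}\bigr)=-\rho(x^\gamma)$ for every
$\gamma\in\mathbb Z^n$. Multiplying a monomial by $z_j$ lowers the value of
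$r_j$ on its exponent by $2$. Hence
$\rho(x^\nu z_j^{r+1-a})=-\rho(x^\nu z_j^a)$, and the sum over $a=1,\dots,r$
equals its own negative.
\end{pf}

\begin{property}\label{rhopi}
We have $\rho\,\pi_j=\rho$ for $1\le j<n$. Consequently, for a symmetric
function $f$ and a partition $\kappa$ with at most $n$ parts,
\begin{equation}\label{eqkappa}
\rho(s_\kappa f)=\rho\bigl(x^\kappa f(x_1,\dots,x_n)\bigr)\,.
\end{equation}
\end{property}
\begin{pf}
With $r=r_j(\nu)$, we have $\pi_jx^\nu=x^\nu(1-z_j^{r+1})/(1-z_j)$. If
$r\ge0$, then $\rho(\pi_jx^\nu)=\rho(x^\nu)$ by Property~\ref{string}. If
$r=-1$, both sides are zero. If $r\le-2$, replace $\nu$ by
$\sigma_j\circ\nu$. This changes the sign of both sides and turns $r$ into
$-r-2\ge0$. Finally, $s_\kappa f=\pi_{[1,n]}(x^\kappa f)$ in $n$ variables.
\end{pf}

In particular, $\rho(s_\nu)=\rho(x^\nu)$ when the partition $\nu$ has at most
$n$ parts, and $\rho(s_\nu)=0$ when it has more. This is the reduction of
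\cite[Section 5]{FLOT}, with the sign of the exponent used there for
Kostka--Foulkes polynomials. For restricted partitions $\kappa$ and $\lambda$,
we define $\bar K_{\lambda/\kappa}(\Psi;\mu)$ to be the coefficient of
$\bar s_\lambda$ in $\rho\bigl(s_\kappa H(\Psi;\mu)\bigr)$. That is,
\begin{equation}
\bar K_{\lambda/\kappa}(\Psi;\mu)=\sum_w\sgn(w)\,
t^{D(\lambda)-D(w\circ\lambda)}\,
\bigl\langle s_\kappa H(\Psi;\mu),\,s_{w\circ\lambda}\bigr\rangle\,,
\end{equation}
summed over the $w\in\widehat W$ such that $w\circ\lambda$ is a partition.
When $\kappa$ is empty and $H(\Psi;\mu)=H_S$, this is \eqref{eqintro}.

We shall also need the rotational symmetry of the reduction.

\begin{property}\label{rhorot}
If $\rho(g)=0$, then $\rho(x_1^\ell\,\Phi g)=0$.
\end{property}
\begin{pf}
Let $\tau\nu=(\nu_n+\ell,\nu_1,\dots,\nu_{n-1})$, so that
$x_1^\ell\,\Phi x^\nu=t^{\nu_n}x^{\tau\nu}$. We have
$r_{j+1}(\tau\nu)=r_j(\nu)$ and
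$\tau(\sigma_j\circ\nu)=\sigma_{j+1}\circ\tau\nu$. Thus $\tau$ permutes the
restricted vectors, and conjugation by $\tau$ is an automorphism of
$\widehat W$ preserving signs and reflections. Expanding the squares shows that
$D(\tau\nu)-D(\nu)-\nu_n$ depends only on $\nu_1+\cdots+\nu_n$, so it is
constant on orbits. If $\lambda=w\circ\nu$ is restricted, we therefore get
\begin{equation}
\rho(x_1^\ell\,\Phi x^\nu)
=\sgn(w)\,t^{\nu_n+D(\tau\lambda)-D(\tau\nu)}\,\bar s_{\tau\lambda}
=\sgn(w)\,t^{D(\lambda)-D(\nu)}\,t^{\lambda_n}\,\bar s_{\tau\lambda}\,.
\end{equation}
If $\nu$ is fixed by a reflection, then so is $\tau\nu$. Hence
$\rho(x_1^\ell\,\Phi g)$ is the image of $\rho(g)$ under the linear map
$\bar s_\lambda\mapsto t^{\lambda_n}\bar s_{\tau\lambda}$.
\end{pf}

\section{Catalan functions in $n$ variables}\label{secn}

Let $d=\max_id_i$. For any $N\ge d$, define polynomials in $x_1,\dots,x_N$ by
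\begin{equation}\label{eqg}
g_{m+1}=1\,,\qquad
g_i=x_1^{\mu_i}\,\Phi\,\pi_{N-1}\cdots\pi_{d_i+1}\pi_{d_i}\,g_{i+1}\,,
\end{equation}
where the product of the $\pi_j$ is empty if $d_i=N$. It is proved in
\cite[Theorem 2.3]{BMP} that
\begin{equation}\label{eqbmp}
H(\Psi;\mu)(x_1,\dots,x_N)=\pi_{[1,N]}\,g_1\qquad\text{when $N=m$}\,,
\end{equation}
and this holds for any weight in $\mathbb Z_{\ge0}^m$ in place of $\mu$. The
operator $\Phi$ depends on $N$, and $\rho$ is adapted only to $N=n$. We must
therefore move \eqref{eqbmp} to that rank.

\begin{proposition}\label{rankn}
If $n\ge d$, then $H(\Psi;\mu)(x_1,\dots,x_n)=\pi_{[1,n]}\,g_1$, where $g_1$ is
computed with $N=n$. If $n<d$, then $H(\Psi;\mu)(x_1,\dots,x_n)=0$.
\end{proposition}
\begin{pf}
First let $N>m$. Append $N-m$ zeros to $\mu$, and add to $\Psi$ all pairs
$i<j$ with $m<j\le N$. The Catalan function is unchanged, because $s_\gamma$
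vanishes when the last entry of $\gamma$ is negative, and a last entry equal to
zero may be deleted. The numbers $d_1,\dots,d_m$ are unchanged as well, and the
new polynomials $g_i$ with $i>m$ are equal to $1$. So \eqref{eqbmp} holds for
all $N\ge m$.

Next, suppose that \eqref{eqbmp} holds for some $N>\max(d,2)$. Let $\res$ be the
substitution $x_N=0$. On polynomials, $\res$ commutes with $\pi_j$ for $j<N-1$,
and $\res\,\pi_{N-1}=\res$. Since $\pi_{N-1}h$ is symmetric in its last two
arguments,
\begin{equation}
\res\,\Phi\,\pi_{N-1}h=(\pi_{N-1}h)(x_2,\dots,x_{N-1},0,tx_1)
=h(x_2,\dots,x_{N-1},tx_1,0)\,.
\end{equation}
The right side is the operator $\Phi$ in $N-1$ variables applied to $\res h$.
As $d_i\le N-1$, each step of \eqref{eqg} contains the factor $\pi_{N-1}$.
Therefore, $\res g_i$ is the polynomial $g_i$ computed in $N-1$ variables. By
\eqref{eqlong}, we also have
\begin{equation}
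\res\,\pi_{[1,N]}=\pi_{[1,N-1]}\,\pi_{N-2}\cdots\pi_1\,\res
=\pi_{[1,N-1]}\,\res\,.
\end{equation}
Thus \eqref{eqbmp} holds for $N-1$. By descending induction it holds for all
$N\ge\max(d,2)$, which proves the first assertion.

Now let $n<d$, and take $N=d$. We claim that $x_1\cdots x_{d_i}$ divides $g_i$.
By descending induction and \eqref{eqd}, $g_{i+1}$ is divisible by
$x_1\cdots x_{d_i-1}$. This monomial commutes with the $\pi_j$ for $j\ge d_i$,
and $\Phi$ sends it to $x_2\cdots x_{d_i}$. Since $\mu_i>0$, the claim follows.
Choosing $i$ with $d_i=d$, we find that $g_i$ lies in the ideal generated by
$x_1\cdots x_N$. This ideal is stable under $\Phi$ and all the $\pi_j$, so it
contains $\pi_{[1,N]}g_1$. Setting $x_{n+1}=\cdots=x_N=0$ gives zero.
\end{pf}

As a first use of this formula, we dispose of some weights whose first part
exceeds the level.

\begin{proposition}\label{wide}
If $\ell<\mu_1\le L-d_1$, then $\rho\bigl(H(\Psi;\mu)\bigr)=0$.
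\end{proposition}
\begin{pf}
By Proposition~\ref{rankn} we may assume that $n\ge d$. Let $r=\mu_1-\ell$, so
that $1\le r\le n-d_1$, and let $g=\pi_{[d_1,n]}\,g_2$. For $1\le j\le n-2$, we
have $\pi_{j+1}\,x_1^{\mu_1}\Phi=x_1^{\mu_1}\Phi\,\pi_j$. With \eqref{eqlong},
this gives
\begin{equation}
\pi_{[d_1+1,n]}\,g_1=x_1^{\mu_1}\,\Phi g=t^{-r}\,x_1^\ell\,\Phi(x_n^r\,g)\,.
\end{equation}
By Proposition~\ref{rankn} and Property~\ref{rhopi}, the left side has the same
reduction as $H(\Psi;\mu)$. By Property~\ref{rhorot}, it is then enough to
show that $\rho(x_n^rg)=0$. Since $g$ is symmetric in $x_{d_1},\dots,x_n$,
\begin{equation}
\rho(x_n^r\,g)=\rho\bigl(\pi_{[d_1,n]}(x_n^r\,g)\bigr)
=\rho\bigl(g\cdot\pi_{[d_1,n]}\,x_n^r\bigr)\,.
\end{equation}
The exponents $(n-d_1,\dots,2,1,r)$ contain a repetition, so
$\pi_{[d_1,n]}\,x_n^r=0$ by \eqref{eqweyl}.
\end{pf}

\section{Demazure crystals}\label{seccrystal}

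\subsection{Crystals of tabloids}
We work with crystals for $\slh_n$, with weights taken modulo the null root.
The Kashiwara operators are $e_j$ and $f_j$, for $j$ modulo $n$, and
$\varepsilon_j(b)$ and $\varphi_j(b)$ are the numbers of times that they can be
applied to $b$. Our convention for tensor products is
\begin{equation}\label{eqtensor}
e_j(b\otimes b')=
\begin{cases}
e_jb\otimes b'&\text{if }\varphi_j(b)\ge\varepsilon_j(b')\,,\\
b\otimes e_jb'&\text{otherwise}\,.
\end{cases}
\end{equation}
The fundamental weights are $\omega_0,\dots,\omega_{n-1}$. For a dominant
weight $\xi$, the highest weight crystal is $B(\xi)$, with highest element
$u_\xi$. For a subset $Y$ of a crystal, let $F_jY$ be the set of all nonzero
elements $f_j^ay$ with $y\in Y$ and $a\ge0$. A {\it Demazure crystal} is a
subset of $B(\xi)$ of the form $F_{j_1}\cdots F_{j_p}\{u_\xi\}$.

Let $B_s$ be the set of $(a_1,\dots,a_n)\in\mathbb Z_{\ge0}^n$ with sum $s$. It
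is a crystal in which $f_j$ moves one unit from position $j$ to position $j+1$,
positions being read modulo $n$. We identify
\begin{equation}
\mathcal B_i=B_{\mu_i}\otimes B_{\mu_{i+1}}\otimes\cdots\otimes B_{\mu_m}
\end{equation}
with the set of tabloids $(U_1,\dots,U_n)$ in the letters $i,\dots,m$ that
contain $\mu_a$ copies of each letter $a$. The factor $B_{\mu_a}$ records how
many copies of $a$ lie in each row. Thus $f_j$ moves a letter from row $j$ to
row $j+1$, and $f_0$ moves a letter from row $n$ to row $1$. The rotation
$\rot(U)=(U_n,U_1,\dots,U_{n-1})$ satisfies $\rot\,e_j=e_{j+1}\rot$. The
crystal $\mathcal B_{m+1}$ consists of the empty tabloid.

The following five facts are known.
\begin{enumerate}
\item[(K1)] A Demazure crystal is closed under all the $e_j$. Its intersection
with a $j$-string is empty, or is the top element, or is the whole string
\cite{Ka}.
\item[(K2)] If $Y\subseteq B(\xi)$ is a Demazure crystal, then
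$u_{\xi'}\otimes Y$ meets each connected component of $B(\xi')\otimes B(\xi)$
in a Demazure crystal or not at all \cite{Jo,LLM}.
\item[(K3)] There is an isomorphism $B(s\omega_0)\otimes B_s\cong B(s\omega_1)$
that sends $u_{s\omega_0}\otimes(s,0,\dots,0)$ to $u_{s\omega_1}$
\cite{KKMMNN}.
\item[(K4)] For $1\le j<n$, the operator $e_j$ preserves the Knuth class of the
word $U_{j+1}U_j$. The operators $e_a,\dots,e_{b-1}$ all annihilate $U$ if and
only if $(U_a,\dots,U_b)$ is a tableau (see \cite{vL}).
\item[(K5)] Write $e_j^{\max}U$ for the top of the $j$-string through $U$. If
$j_1\cdots j_p$ is a reduced word for the longest permutation of
$\{a,\dots,n\}$, then $e_{j_p}^{\max}\cdots e_{j_1}^{\max}U$ is annihilated by
$e_a,\dots,e_{n-1}$ \cite{Ka}.
\end{enumerate}

\subsection{Excellent sets}
Let $\mathcal B$ be one of the crystals $\mathcal B_i$. A {\it graded set} is a
subset $X\subseteq\mathcal B$ with a function $E:X\to\mathbb Z$. Its character
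is
\begin{equation}
\ch X=\sum_{U\in X}t^{E(U)}\,x^{\sh(U)}\,.
\end{equation}
We also regard $E$ as a function on $u_\xi\otimes X$.

\begin{definition}\label{defexc}
A graded set $X$ is $\xi$-excellent if the following conditions hold.
\begin{enumerate}
\item[(a)] The crystal $B(\xi)\otimes\mathcal B$ is a disjoint union of highest
weight crystals, and $u_\xi\otimes X$ meets each of them in a Demazure crystal
or not at all.
\item[(b)] Whenever $y\in u_\xi\otimes X$ and $e_jy\ne0$, we have
$E(e_jy)=E(y)$ if $j\ne0$, and $E(e_jy)=E(y)-1$ if $j=0$.
\end{enumerate}
\end{definition}

If $\xi$ is a multiple of $\omega_0$ and $j\ne0$, then $e_j$ and $f_j$ act on
$u_\xi\otimes U$ through $U$. In that case, by (K1), a $\xi$-excellent set is
closed under $e_1,\dots,e_{n-1}$, and these operators preserve $E$. The next
lemma lifts each of the operators in \eqref{eqg} to excellent sets. It is the
argument of \cite{BMP}, arranged so as to carry the grading along.

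\begin{lemma}\label{ops}
Let $X\subseteq\mathcal B$ be $\xi$-excellent.
\begin{enumerate}
\item[(i)] $X$ is $(\xi+\xi')$-excellent for every dominant weight $\xi'$.
\item[(ii)] If $\xi=s\omega_0$ and $j\ne0$, then $E$ extends to $F_jX$ so that
$F_jX$ is $\xi$-excellent, and $\ch F_jX=\pi_j\ch X$.
\item[(iii)] If $\xi=s\omega_0$, then $\rot X$, graded by
$E(\rot U)=E(U)+|U_n|$, is $s\omega_1$-excellent, and its character is
$\Phi\ch X$.
\item[(iv)] If $\xi=s\omega_1$, then
$(s,0,\dots,0)\otimes X\subseteq B_s\otimes\mathcal B$, with the grading of
$X$, is $s\omega_0$-excellent, and its character is $x_1^s\ch X$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The crystal $B(\xi+\xi')$ is the component of $u_{\xi'}\otimes u_\xi$ in
$B(\xi')\otimes B(\xi)$. Hence $B(\xi+\xi')\otimes\mathcal B$ is a union of
components of $B(\xi')\otimes B(\xi)\otimes\mathcal B$, and (a) follows from
(K2). Condition (b) holds because $e_j(u_{\xi'}\otimes y)$ is either zero or
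$u_{\xi'}\otimes e_jy$.

(ii) We have $u_\xi\otimes F_jX=F_j(u_\xi\otimes X)$, which gives (a). In a
highest weight crystal, all directed paths from the highest element to a given
element use $f_0$ equally often. So $E$ extends, subject to (b), to the whole
of each component that meets $u_\xi\otimes X$. For the character, consider a
$j$-string meeting $X$. The function $E$ is constant on it. The operator
$\pi_j$ sends the monomial of its top element to the character of the string,
and fixes the character of the string. We conclude by (K1).

(iii) Condition (a) follows by rotating the Dynkin diagram. The operator $e_0$
raises $|U_n|$ by one, $e_{n-1}$ lowers it by one, and the others leave it
alone. On $u_\xi\otimes X$, the quantity $E(U)+|U_n|$ therefore drops by one
under $e_{n-1}$ and is preserved by the other $e_j$. After rotation, this is
(b). For the character, note that
$\Phi x^{\sh(U)}=t^{|U_n|}x^{\sh(\rot U)}$.

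(iv) This is immediate from (K3).
\end{pf}

Assume that $n\ge d$. Let $X_{m+1}$ consist of the empty tabloid, in degree
$0$, and define graded sets
\begin{equation}\label{eqX}
X_i=(\mu_i,0,\dots,0)\otimes\rot\bigl(F_{n-1}\cdots F_{d_i}X_{i+1}\bigr)
\subseteq\mathcal B_i\,,\qquad
X_\Psi=F_{j_1}\cdots F_{j_p}X_1\,,
\end{equation}
where $j_1\cdots j_p$ is a reduced word for the longest permutation of
$\{1,\dots,n\}$. These are instances of the DARK crystals of \cite{BMP}.

\begin{proposition}\label{model}
If $n\ge d$, then $X_\Psi$ is $\mu_1\omega_0$-excellent and
\begin{equation}
\ch X_\Psi=H(\Psi;\mu)(x_1,\dots,x_n)\,.
\end{equation}
\end{proposition}
\begin{pf}
Set $\mu_{m+1}=0$. We show by descending induction that $X_i$ is
$\mu_i\omega_0$-excellent, with character $g_i$. This is clear for $i=m+1$. By
parts (ii) and (iii) of Lemma~\ref{ops}, the set
$\rot(F_{n-1}\cdots F_{d_i}X_{i+1})$ is $\mu_{i+1}\omega_1$-excellent, with
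character $\Phi\pi_{n-1}\cdots\pi_{d_i}g_{i+1}$. Since $\mu_i\ge\mu_{i+1}$, it
is $\mu_i\omega_1$-excellent by (i), and (iv) completes the step. The
proposition now follows from (ii) and Proposition~\ref{rankn}.
\end{pf}

\subsection{Reduction of an excellent set}
To a restricted partition $\kappa$ we attach the dominant weight
$\xi_\kappa=\sum_jr_j(\kappa)\,\omega_j$, of level $\ell$. For
$y=u_{\xi_\kappa}\otimes U$, we have
\begin{equation}\label{eqwt}
\varphi_j(y)-\varepsilon_j(y)=r_j\bigl(\kappa+\sh(U)\bigr)\,,\qquad 0\le j<n\,.
\end{equation}

\begin{proposition}\label{cancel}
If $X$ is $\xi_\kappa$-excellent, then
\begin{equation}
\rho(x^\kappa\ch X)=\sum_U t^{E(U)}\,\bar s_{\kappa+\sh(U)}\,,
\end{equation}
where the sum is over the $U\in X$ such that $u_{\xi_\kappa}\otimes U$ is
annihilated by all of $e_0,\dots,e_{n-1}$.
\end{proposition}
\begin{pf}
For $y=u_{\xi_\kappa}\otimes U$ with $U\in X$, write
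$M(y)=t^{E(U)}x^{\kappa+\sh(U)}$. By Definition~\ref{defexc}(b), we have
$M(f_jy)=z_jM(y)$ whenever $y$ and $f_jy$ both lie in
$u_{\xi_\kappa}\otimes X$. This includes $j=0$.

Let $Y$ be one of the Demazure crystals that make up
$u_{\xi_\kappa}\otimes X$, and let $y_0$ be its highest element. There is a
chain of Demazure crystals
\begin{equation}
\{y_0\}=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_q=Y\,,
\end{equation}
in which each $Y_a$ equals $F_jY_{a-1}$ for some $j$. By (K1), the difference
$Y_a\setminus Y_{a-1}$ is a disjoint union of $j$-strings, each with its top
element removed. If such a string has top element $y$, with $M(y)=t^cx^\nu$,
then $\varphi_j(y)=r_j(\nu)$ by \eqref{eqwt}. The rest of the string
contributes
\begin{equation}
t^c\,x^\nu\bigl(z_j+z_j^2+\cdots+z_j^{r_j(\nu)}\bigr)\,,
\end{equation}
and $\rho$ annihilates this by Property~\ref{string}. Hence
$\sum_{y\in Y}\rho(M(y))=\rho(M(y_0))$. By \eqref{eqwt}, the exponent of $x$ in
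$M(y_0)$ is restricted. Summing over $Y$ gives the result.
\end{pf}

\section{The tableau formula}\label{sectab}

It remains to say which tabloids occur in Proposition~\ref{cancel} when
$X=X_\Psi$. We begin with the highest weight condition.

\begin{lemma}\label{highest}
Let $\kappa$ be a restricted partition and $U\in\mathcal B_1$. Then
$u_{\xi_\kappa}\otimes U$ is annihilated by all the $e_j$ if and only if $U$ is
the tabloid of rows of a restricted semistandard tableau of inner shape
$\kappa$.
\end{lemma}
\begin{pf}
Write $U=b_1\otimes\cdots\otimes b_m$ and
$\lambda^{(i)}=\kappa+b_1+\cdots+b_i$. By \eqref{eqtensor} and \eqref{eqwt},
the element is highest exactly when
$\varepsilon_j(b_i)\le r_j(\lambda^{(i-1)})$ for all $i$ and $j$. Now
$\varepsilon_j(b_i)=\lambda^{(i)}_{j+1}-\lambda^{(i-1)}_{j+1}$. For $j\ne0$ the
inequalities read $\lambda^{(i)}_{j+1}\le\lambda^{(i-1)}_j$, and say that each
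$\lambda^{(i)}/\lambda^{(i-1)}$ is a horizontal strip. For $j=0$ they are
\eqref{eqcyl}.
\end{pf}

\subsection{Katabolism}
Let $U$ be a tabloid with smallest letter $i$, and suppose that every $i$ lies
in the first row. Let $U_1'$ be what is left of this row when the letters $i$
are erased. For $a\ge1$, we set
\begin{equation}
\kat_a(U)=(U_2,\dots,U_a,Q_1,Q_2,\dots)\,,\quad\text{where}\quad
Q=P(U_1'\cdots U_{a+2}U_{a+1})\,.
\end{equation}
Here the word is $U_1'$ followed by the reading word of
$(U_{a+1},U_{a+2},\dots)$. If some $i$ lies outside the first row, then
$\kat_a(U)$ is undefined.

\begin{definition}[\cite{BMP}]
A tableau $T$ of content $\mu$ is $\Psi$-katabolizable if
$\kat_{d_m}\cdots\kat_{d_2}\kat_{d_1}(T)$ is defined.
\end{definition}

This condition involves neither $n$ nor $\ell$. The reading word of
$\kat_a(U)$ is Knuth equivalent to $U_1'\cdots U_3U_2$. So for a tabloid with
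$\mu_b$ copies of $b$ for $b=i,\dots,m$, the rules \eqref{eqcharge} give
\begin{equation}\label{eqkatcharge}
\charge(U)=\charge\bigl(\kat_a(U)\bigr)+|U_1'|\,.
\end{equation}

\begin{lemma}\label{fewrows}
A $\Psi$-katabolizable tableau has at least $d$ rows.
\end{lemma}
\begin{pf}
If $w$ is a concatenation of $r$ weakly increasing words, then $P(w)$ has at
most $r$ rows. Hence $\kat_a$ never increases the number of nonempty rows. Let
$U$ be the tabloid to which $\kat_{d_i}$ is applied, and let $1\le a\le d_i$.
By \eqref{eqd}, we have $i+a-1\le m$, and the next $a-1$ steps carry the row
$U_a$ unchanged to the first position. It must then contain the letter $i+a-1$.
Thus $U$ has at least $d_i$ nonempty rows.
\end{pf}

The next statement is also a version of a result of \cite{BMP}. We give the
proof since our rank $n$ may be smaller than the number of letters.

\begin{lemma}\label{member}
Suppose that $n\ge d$, and let $U\in\mathcal B_1$. Then $U\in X_\Psi$ if and
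only if $P(U)$ is $\Psi$-katabolizable. In this case, $E(U)=\charge(U)$.
\end{lemma}
\begin{pf}
If a set $Y$ is closed under $e_j$, then
\begin{equation}\label{eqpeel}
V\in F_jY\quad\Longleftrightarrow\quad e_j^{\max}V\in Y\,.
\end{equation}
Every set to which an operator $F_j$ is applied in \eqref{eqX} is excellent for
a multiple of $\omega_0$. Thus \eqref{eqpeel} is available at each stage, and
$E(V)=E(e_j^{\max}V)$. By (K4) and (K5),
$e_{j_p}^{\max}\cdots e_{j_1}^{\max}U=P(U)$. Therefore, $U\in X_\Psi$ if and
only if $P(U)\in X_1$, and then $E(U)=E(P(U))$.

We now prove the following claim by descending induction on $i$. Let
$U\in\mathcal B_i$ be such that $(U_{d_i+1},\dots,U_n)$ is a tableau. Then
$U\in X_i$ if and only if $\kat_{d_m}\cdots\kat_{d_i}(U)$ is defined, and in
this case $E(U)=\charge(U)$. The case $i=1$, applied to $P(U)$, gives the
lemma. The induction starts from the empty tabloid, where there is nothing to
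prove.

If some letter $i$ lies outside the first row, both conditions fail. Otherwise,
let $V=(U_2,\dots,U_n,U_1')$, so that $U=(\mu_i,0,\dots,0)\otimes\rot V$. By
\eqref{eqX} and \eqref{eqpeel}, $U\in X_i$ if and only if
\begin{equation}
V'=e_{d_i}^{\max}\cdots e_{n-1}^{\max}V
\end{equation}
lies in $X_{i+1}$, and then $E(U)=E(V')+|U_1'|$.

By hypothesis, $(V_{d_i},\dots,V_{n-1})$ is a tableau, so $V$ is annihilated by
$e_{d_i},\dots,e_{n-2}$. The longest permutation of $\{d_i,\dots,n\}$ has a
reduced word that begins with a word in $d_i,\dots,n-2$ and ends with
$n-1,\dots,d_i$. Applying (K5) to this word, we see that $V'$ is annihilated by
$e_{d_i},\dots,e_{n-1}$. By (K4), the rows $d_i,\dots,n$ of $V'$ form the
tableau $P(U_1'U_n\cdots U_{d_i+1})$. The earlier rows are those of $V$. In
other words, $V'=\kat_{d_i}(U)$. If $i<m$, then $d_{i+1}+1\ge d_i$, so $V'$
satisfies the hypothesis of the claim for $i+1$. The claim follows by induction
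and \eqref{eqkatcharge}.
\end{pf}

\subsection{Level-restricted coefficients}
We can now assemble the pieces.

\begin{theorem}\label{main}
Let $\mu$ be a partition and $\Psi$ a root ideal of the same length. Let
$\kappa$ and $\lambda$ be restricted partitions, and suppose that
\begin{equation}\label{eqhyp}
\kappa_1-\kappa_n+\mu_1\le\ell\,.
\end{equation}
Then
\begin{equation}\label{eqmain}
\bar K_{\lambda/\kappa}(\Psi;\mu)=\sum_T t^{\charge(T)}\,,
\end{equation}
where $T$ runs over the restricted semistandard tableaux of shape
$\lambda/\kappa$ and content $\mu$ such that $P(T)$ is $\Psi$-katabolizable.
In particular, $\bar K_{\lambda/\kappa}(\Psi;\mu)\in\mathbb N[t]$.
\end{theorem}
\begin{pf}
If $n<d$, the left side is zero by Proposition~\ref{rankn}. The right side is
zero by Lemma~\ref{fewrows}, because $P(T)$ has at most $n$ rows.

Let $n\ge d$. Condition \eqref{eqhyp} says that $r_0(\kappa)\ge\mu_1$, so
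$\xi_\kappa-\mu_1\omega_0$ is dominant. By Proposition~\ref{model} and
Lemma~\ref{ops}(i), the set $X_\Psi$ is $\xi_\kappa$-excellent. By
\eqref{eqkappa} and Proposition~\ref{model},
\begin{equation}
\rho\bigl(s_\kappa H(\Psi;\mu)\bigr)=\rho(x^\kappa\ch X_\Psi)\,.
\end{equation}
Proposition~\ref{cancel} evaluates the right side. By Lemmas~\ref{highest} and
\ref{member}, its terms are those of \eqref{eqmain}.
\end{pf}

Formula \eqref{eqmainintro} is the case $\kappa=\emptyset$. For example, let
$S=\bigl((2,1),(1),(1)\bigr)$, so that $\mu=(2,1,1,1)$ and
$(d_1,d_2,d_3,d_4)=(2,1,1,1)$. A tableau of content $\mu$ is katabolizable when
its letter $2$ is in the second row. We have
\begin{equation}\label{eqexample}
H_S=s_{2111}+(t+t^2)s_{221}+(t+t^2)s_{311}+(t^2+t^3)s_{32}+t^3s_{41}\,.
\end{equation}
Take $n=3$ and $\ell=2$. Then $\rho$ annihilates $s_{2111}$ and $s_{32}$, and
sends $s_{41}$ to $-t^{-1}\bar s_{311}$. Hence
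\begin{equation}\label{eqexample2}
\rho(H_S)=(t+t^2)\,\bar s_{221}+t\,\bar s_{311}\,.
\end{equation}
The restricted katabolizable tableaux, listed by rows, are $(11,24,3)$,
$(11,23,4)$ and $(114,2,3)$. Their charges are $1$, $2$ and $1$.

Positivity can fail without \eqref{eqhyp}, even if $\kappa$ and $\mu$ are both
restricted. With $n=3$, $\ell=2$, $\kappa=\mu=(2,1)$ and $\Psi=\emptyset$, we
find
\begin{equation}
\rho(s_{21}\,s_{21})=(2-t^{-1})\,\bar s_{321}+\bar s_{222}\,.
\end{equation}

The theorem also gives two monotonicity statements that are not visible in the
alternating sum.

\begin{property}
Under the hypotheses of Theorem~\ref{main}, no coefficient of
$\bar K_{\lambda/\kappa}(\Psi;\mu)$ decreases when $\ell$ is increased, or when
$\Psi$ is replaced by a larger root ideal. In particular,
\begin{equation}
\bigl\langle s_\kappa H(\Psi;\mu),s_\lambda\bigr\rangle
-\bar K_{\lambda/\kappa}(\Psi;\mu)\in\mathbb N[t]\,.
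\end{equation}
\end{property}
\begin{pf}
Condition \eqref{eqcyl} weakens as $\ell$ grows. For $\ell\ge|\lambda|$, every
partition of $|\lambda|$ with at most $n$ parts is restricted, and
$\bar K_{\lambda/\kappa}(\Psi;\mu)$ is the ordinary Schur coefficient. For the
statement about $\Psi$ we may assume $n\ge d$, since otherwise the smaller
polynomial is zero. Enlarging $\Psi$ lowers the $d_i$. As $Y\subseteq F_jY$,
this enlarges the sets in \eqref{eqX}, and we conclude by Lemma~\ref{member}.
\end{pf}

\section{The $k$-Schur functions}\label{seck}

In this section $k=L-1=n+\ell-1$, and scalars are extended to $\mathbb Q(t)$.
Let $\Lambda^{(k)}_t$ be the span of the modified Hall--Littlewood functions
indexed by partitions with parts at most $k$. For such a partition $\mu$, the
graded $k$-Schur function is the Catalan function
\begin{equation}\label{eqks}
s^{(k)}_\mu=H(\Psi;\mu)\qquad\text{with}\qquad d_i=\min(L-\mu_i,\,m-i+1)\,.
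\end{equation}
These functions form a basis of $\Lambda^{(k)}_t$ \cite{BMPS1}. By
\cite{BMPS2}, they agree with the functions defined in \cite{LM1}.

Let $\mathcal A$ be the set of partitions whose parts are at most $\ell$, and
which have at most $n$ nonzero parts smaller than $\ell$. For
$\mu\in\mathcal A$, define $\fold(\mu)\in\mathbb Z^n$ and $c(\mu)$ by
\begin{equation}
\fold(\mu)_j=\mu_j+\mu_{j+n}+\mu_{j+2n}+\cdots\,,\qquad
c(\mu)=\sum_i\Bigl\lfloor\frac{i-1}{n}\Bigr\rfloor\mu_i\,.
\end{equation}

\begin{property}\label{foldbij}
The map $\fold$ is a bijection from $\mathcal A$ to the set of restricted
partitions.
\end{property}
\begin{pf}
It is the identity on partitions with first part smaller than $\ell$ and at
most $n$ parts. The other elements of $\mathcal A$ are the partitions
$(\ell,\mu)$ with $\mu\in\mathcal A$, and $\fold(\ell,\mu)=\tau\fold(\mu)$,
with $\tau$ as in the proof of Property~\ref{rhorot}. Since $\tau$ is a
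bijection from the restricted partitions to those with first part at least
$\ell$, the claim follows by induction on the size.
\end{pf}

\begin{theorem}\label{kschur}
For every partition $\mu$ with $\mu_1\le k$,
\begin{equation}
\rho\bigl(s^{(k)}_\mu\bigr)=
\begin{cases}
t^{c(\mu)}\,\bar s_{\fold(\mu)}&\text{if }\mu\in\mathcal A\,,\\
0&\text{otherwise}\,.
\end{cases}
\end{equation}
\end{theorem}
\begin{pf}
If $\mu_1>\ell$, then Proposition~\ref{wide} applies, because
$d_1\le L-\mu_1$. Suppose that $\mu_1\le\ell$ and $\mu\notin\mathcal A$. If
$\mu_i$ is the first part smaller than $\ell$, then $d_i>n$ by \eqref{eqks}, and
Proposition~\ref{rankn} gives zero.

Finally, let $\mu\in\mathcal A$. Then $d_i=\min(n,m-i+1)$ for all $i$. We claim
that $g_i=x_1^{\mu_i}\Phi g_{i+1}$ in \eqref{eqg}. If $d_i=n$, no $\pi_j$
occurs. Otherwise $d_i=m-i+1$, and by descending induction
$g_{i+1}=x_1^{\mu_{i+1}}\cdots x_{m-i}^{\mu_m}$. This monomial is fixed by the
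$\pi_j$ with $j\ge d_i$, which proves the claim. Thus
\begin{equation}
g_1=\prod_{i=1}^m\Phi^{i-1}(x_1^{\mu_i})=t^{c(\mu)}\,x^{\fold(\mu)}\,,
\end{equation}
and the result follows from Proposition~\ref{rankn} and
Properties~\ref{rhopi} and \ref{foldbij}.
\end{pf}

On $\Lambda^{(k)}_t$, then, the reduction map reads off the $k$-Schur
coefficients indexed by $\mathcal A$.

\begin{corollary}\label{kcoef}
Suppose that $\mu_i+d_i\le k+1$ for all $i$. Then
$H(\Psi;\mu)\in\Lambda^{(k)}_t$, and for $\eta\in\mathcal A$ the coefficient of
$s^{(k)}_\eta$ in $H(\Psi;\mu)$ is
\begin{equation}
\sum_T t^{\charge(T)-c(\eta)}\,,
\end{equation}
where $T$ runs over the restricted $\Psi$-katabolizable tableaux of shape
$\fold(\eta)$ and content $\mu$.
\end{corollary}
\begin{pf}
Let $\mathbf B_a$ be Jing's vertex operators \cite{Ji} for the modified
Hall--Littlewood functions. For $\gamma\in\mathbb Z^m$, the function
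$H_\gamma=\mathbf B_{\gamma_1}\cdots\mathbf B_{\gamma_m}\cdot1$ equals
$\prod_{i<j}(1-tR_{ij})^{-1}s_\gamma$. Hence, as in \cite{BMPS1},
\begin{equation}
H(\Psi;\mu)=\prod_{i<j,\ (i,j)\notin\Psi}(1-tR_{ij})\,H_\mu\,.
\end{equation}
Every $H_\gamma$ in this expansion has $\gamma_i\le\mu_i+d_i-1\le k$. Lapointe
and Morse \cite[Section 6.1]{LM1} showed that $\mathbf B_a$ preserves
$\Lambda^{(k)}_t$ for all integers $a\le k$. This proves the first assertion.

By Theorem~\ref{kschur} and Property~\ref{foldbij}, the coefficient of
$s^{(k)}_\eta$ is $t^{-c(\eta)}$ times that of $\bar s_{\fold(\eta)}$ in
$\rho\bigl(H(\Psi;\mu)\bigr)$. If $\mu_1\le\ell$, we apply Theorem~\ref{main}
with $\kappa=\emptyset$. If $\mu_1>\ell$, the coefficient is zero by
Proposition~\ref{wide}, and no tableau of content $\mu$ satisfies
\eqref{eqcyl} for $i=1$.
\end{pf}

For instance, take $k=4$, $n=3$ and $\ell=2$. We have
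$\fold(2,1,1,1)=(3,1,1)$ with $c=1$, and $\fold(2,2,1)=(2,2,1)$ with $c=0$. By
\eqref{eqexample2}, the coefficients of $s^{(4)}_{2111}$ and $s^{(4)}_{221}$ in
the function \eqref{eqexample} are $1$ and $t+t^2$.

\section{Tables}

The tables give $\bar K_{\lambda;S}(t)$ for $n=3$, with columns indexed by
$\lambda$. A blank entry means that $\lambda$ is not restricted. The last row
of each table lists the unrestricted polynomials.

\subsection{The sequence $S=\bigl((2,1),(1),(1)\bigr)$}\mbox{}

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
&$221$&$311$&$32$&$41$\\ \hline\hline
$\ell=2$&$t+t^2$&$t$&&\\ \hline
$\ell=3$&$t+t^2$&$t+t^2$&$t^2+t^3$&\\ \hline
$\ell\ge4$&$t+t^2$&$t+t^2$&$t^2+t^3$&$t^3$\\ \hline
\end{tabular}
\end{center}

\subsection{The sequence $S=\bigl((3,2),(2,1)\bigr)$}\mbox{}

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
&$332$&$422$&$431$&$44$&$521$&$53$\\ \hline\hline
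$\ell=3$&$t$&$t$&$t^2$&&&\\ \hline
$\ell=4$&$t$&$t$&$2t^2$&$t^3$&$t^2$&\\ \hline
$\ell\ge5$&$t$&$t$&$2t^2$&$t^3$&$t^2$&$t^3$\\ \hline
\end{tabular}
\end{center}

\end{document}
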